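\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\LE}{\mathcal L}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Exact Spectrum and $\PT$-Symmetry Breaking in Non-Hermitian Quasiperiodic Chains with Modulated Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Aubry-Andr\'e-Harper chain with modulated nonreciprocal hopping and a complex potential. For arbitrary complex amplitudes and every irrational frequency, we express the Lyapunov exponent at all complex energies through one Green function. The spectrum is a level set or a sublevel set of this function. Our main result is the exact threshold for $\PT$-symmetry breaking. With reciprocal hopping $t+\mu\cos x$, $0<\mu\le t$, and potential $We^{-ix}$, the chain is isospectral to a Hermitian one when $W\le\mu$. At Diophantine frequencies, including the golden mean, the spectrum is not real for any $W>\mu$, although localization begins only at $W=t$. The criterion extends to the potential $2V\cos(x+i\phi)$. For nonreciprocal hopping we obtain the localization boundary and the winding numbers, and show that the critical phase has a spectrum of positive area.
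\end{abstract}

\maketitle

\section{Introduction}

Anderson localization \cite{Anderson} affects every state of a random chain, whereas a quasiperiodic chain can remain metallic up to a finite potential strength. The standard example is the Aubry-Andr\'e-Harper (AAH) model \cite{AA}. Modulating its hopping adds a critical phase \cite{HTHK}. The Lyapunov exponent (LE) on the spectrum of this extended Harper model is known exactly from Avila's global theory \cite{Avila,JM}.

Non-Hermitian terms bring further transitions. Nonreciprocal hopping produces the skin effect \cite{HN,YW}, and balanced gain and loss can break parity-time ($\PT$) symmetry, so that a real spectrum becomes complex \cite{BB}. For uniform reciprocal hopping and a potential with a complex phase, the spectrum stays real up to the localization transition and then forms loops with nonzero winding number \cite{Sarnak,Longhi,LZC}. Uniform nonreciprocity is dual to this case \cite{Jiang}, and rigorous descriptions are available \cite{WYZ,WWYZ}. Real-to-complex transitions of other kinds have been reported in chains with pairing \cite{Pairing}.

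Less is known when the hopping is modulated. Localization boundaries were obtained in Refs.~\cite{Tang,Cai}, and separate left and right LEs in Ref.~\cite{Li}. Tong, Zhang, Li and Yang \cite{TZLY} combined a complex potential with unmodulated and modulated nonreciprocity, and derived phase boundaries from the global theory. Their LE applies to energies assumed to lie in the spectrum. The spectrum itself and $\PT$ breaking were examined numerically. Later work determined the direction of the skin effect without a potential \cite{CTY}, studied wave functions near hopping zeros \cite{TDY}, and found mobility arcs in another off-diagonal lattice \cite{ZZ}. Two questions remain for the model of Ref.~\cite{TZLY}: where is the spectrum, and when is it real?

In this work we answer the first question for all amplitudes, and the second throughout the range $\mu\le t$ of the reciprocal chain. We find that the $\PT$ threshold is set by the modulation $\mu$ of the hopping, while the localization threshold is set by its mean $t$. We know of no earlier exact $\PT$ threshold for this model.

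Section~\ref{sec:model} defines the model. Section~\ref{sec:LE} gives the LEs, the spectrum and the winding numbers. Section~\ref{sec:PT} contains the $\PT$ threshold, Sec.~\ref{sec:NR} treats nonreciprocal hopping, and Sec.~\ref{sec:end} concludes. The proofs are in the appendices.

\section{Model and Hamiltonian}\label{sec:model}

We consider
\begin{equation}
H=\sum_j\left[t_j^Lc_j^\dagger c_{j+1}+t_j^Rc_{j+1}^\dagger c_j+V_jc_j^\dagger c_j\right],
\end{equation}
where $t_j^L=a(x_j+\omega/2)$, $t_j^R=b(x_j+\omega/2)$ and $V_j=v(x_j)$. Here $x_j=\theta+j\omega$ and $\omega=2\pi\alpha$, with $\alpha$ irrational. The modulations are
\begin{equation}
a(x)=\sum_{|n|\le1}a_ne^{inx},\qquad b(x)=\sum_{|n|\le1}b_ne^{inx},\qquad v(x)=v_1e^{ix}+v_{-1}e^{-ix},
\end{equation}
with eight arbitrary complex coefficients. The physical family is
\begin{equation}\label{eq:family}
a=t_L+\mu_L\cos x,\qquad b=t_R+\mu_R\cos x,\qquad v=V_+e^{ix}+V_-e^{-ix},
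\end{equation}
with nonnegative parameters and $a,b\not\equiv0$. We put $\mu=\sqrt{\mu_L\mu_R}$. The model of Ref.~\cite{TZLY} has $V_+=0$ and $V_-=W\equiv Ve^\phi$. The potential $2V\cos(x+i\phi)$ has $V_\pm=Ve^{\mp\phi}$.

We write $\Sigma$ for the spectrum of $H$ on $\ell^2(\mathbb Z)$. It does not depend on $\theta$. The ring $H_q$ has $q$ sites and frequency $p/q$, where the reduced fractions $p/q$ tend to $\alpha$. A flux $k$ multiplies $a$ by $e^{ik}$ and $b$ by $e^{-ik}$. The frequency is Diophantine if $\operatorname{dist}(n\alpha,\mathbb Z)\ge cn^{-\tau}$ for some $c,\tau>0$ and all $n\ge1$. The golden mean and almost every $\alpha$ are Diophantine.

\section{Spectrum and topology of the non-Hermitian AAH model}\label{sec:LE}

With $\Psi_j=(\psi_j,\psi_{j-1})^T$, the eigenvalue equation becomes
\begin{equation}\label{eq:B}
t_j^L\Psi_{j+1}=B(x_j)\Psi_j,\qquad
B(x)=\begin{pmatrix}E-v(x)&-b(x-\omega/2)\\ a(x+\omega/2)&0\end{pmatrix}.
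\end{equation}
Let $B_n(x)=B(x+(n-1)\omega)\cdots B(x)$, and let $\langle\cdot\rangle$ be the average over $x\in[0,2\pi]$. Define
\begin{gather}
\LE(E,h)=\lim_{n\to\infty}\frac1n\langle\ln\|B_n(x-ih)\|\rangle,\\
M_L(h)=e^{\langle\ln|a(x-ih)|\rangle},\qquad M_R(h)=e^{\langle\ln|b(x-ih)|\rangle}.
\end{gather}
We abbreviate $M_{L,R}=M_{L,R}(0)$. The decay exponents to the left and to the right are
\begin{equation}
\gamma_{L,R}(E)=\LE(E,0)-\ln M_{L,R}.
\end{equation}
As in Ref.~\cite{Li}, an energy is called localized when both are positive.

Let $\rho_\pm$ be the largest modulus of a root of $\lambda^2+v_{\pm1}\lambda+a_{\pm1}b_{\pm1}$, and set
\begin{equation}\label{eq:Phi}
\Phi(h)=\max\left\{\tfrac12\ln[M_L(h)M_R(h)],\ \ln\rho_++h,\ \ln\rho_--h\right\},\qquad \kappa=\inf_h\Phi(h).
\end{equation}
By Jensen's formula, $\Phi$ is a maximum of finitely many explicit affine functions. We assume $\kappa>-\infty$. This excludes only degenerate cases, and always holds in the family (\ref{eq:family}).

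\begin{theorem}\label{th:LE}
There is a compact set $K\subset\mathbb C$, with connected complement and logarithmic capacity $e^\kappa$, such that for all $E\in\mathbb C$ and $h\in\R$,
\begin{equation}\label{eq:LE}
\LE(E,h)=\max\{u(E),\Phi(h)\},\qquad u(E)=\kappa+G_K(E).
\end{equation}
Here $G_K$ is the Green function of $\mathbb C\setminus K$ with pole at infinity. It is continuous and vanishes exactly on $K$.
\end{theorem}

The spectrum is selected by the number
\begin{equation}
\Lambda=\max\{M_L,M_R,\rho_+,\rho_-\}.
\end{equation}
Call the parameters \emph{simple} if exactly one of these four numbers equals $\Lambda$ and, when that number is $M_L$ or $M_R$, the corresponding function $a$ or $b$ has no real zero. Define
\begin{equation}
\nu_\theta=\frac1{2\pi i}\int_0^{2\pi/q}\partial_\theta\ln\det(H_q-E)\,d\theta,
\end{equation}
and define $\nu_k$ in the same way using the flux.

\begin{theorem}\label{th:spec}
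For simple parameters, $\ln\Lambda>\kappa$ and $\Sigma=\{u=\ln\Lambda\}$. Otherwise $\Sigma=\{u\le\ln\Lambda\}$.

Fix $E\notin\Sigma$ and let $q$ be large. If $u(E)>\ln\Lambda$, then $(\nu_k,\nu_\theta)=(0,0)$. If $u(E)<\ln\Lambda$, then $(\nu_k,\nu_\theta)$ equals $(0,\pm1)$, $(1,n_a)$ or $(-1,n_b)$ when $\Lambda$ equals $\rho_\pm$, $M_L$ or $M_R$, respectively. Here $n_a$ and $n_b$ are the winding numbers of $a$ and $b$.
\end{theorem}

The proofs are in Appendices~\ref{app:LE} and \ref{app:spec}. Together the theorems exclude a mobility edge. If $\max\rho_\pm>\max M_{L,R}$, then $\gamma_{L,R}=\ln(\Lambda/M_{L,R})>0$ on all of $\Sigma$. Otherwise $\min\gamma_{L,R}\le0$ on all of $\Sigma$.

In the family (\ref{eq:family}),
\begin{equation}\label{eq:M}
M_L=\begin{cases}\frac12\big(t_L+\sqrt{t_L^2-\mu_L^2}\big),&\mu_L\le t_L,\\[2pt] \frac12\mu_L,&\mu_L>t_L,\end{cases}
\qquad \rho_\pm=\frac12\Big|V_\pm+\sqrt{V_\pm^2-\mu^2}\Big|,
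\end{equation}
and $M_R$ is analogous. The functions $\ln M_{L,R}(h)$ are even and convex. Hence
\begin{equation}\label{eq:kappa}
\Phi(0)=\kappa=\tfrac12\ln(M_LM_R)\qquad\text{whenever}\qquad\rho_\pm\le\sqrt{M_LM_R}.
\end{equation}

\section{$\PT$-symmetry breaking with the complex potential}\label{sec:PT}

Take $t_L=t_R=t$ and $\mu_L=\mu_R=\mu$, and write $M=M_L=M_R$. At $\theta=0$ the chain is invariant under $j\to-j$ combined with complex conjugation. It is Hermitian when $V_+=V_-$, so we assume $V_+<V_-$.

Let $\mu\le t$. For $V_-\le t$, Eqs.~(\ref{eq:M}) and (\ref{eq:kappa}) give $\Sigma=K$, and both decay exponents vanish on the spectrum. For $V_->t$ the spectrum consists of loops of localized energies, with $\nu_\theta=-1$ inside. The localization and winding transitions thus coincide at $V_-=t$, as found in Ref.~\cite{TZLY}. The $\PT$ transition is in general a different one.

\begin{theorem}\label{th:PT}
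Let $0<\mu\le t$ and $0\le V_+<V_-$, and let $\alpha$ be Diophantine. Then
\begin{equation}
\Sigma\subset\R\iff V_-\le t\ \text{ and }\ (V_+-\mu)(V_--\mu)\ge0.
\end{equation}
When these inequalities hold, $\Sigma$ is the spectrum of a Hermitian extended Harper chain, for every irrational $\alpha$.
\end{theorem}

For the potential of Ref.~\cite{TZLY} this gives three regimes:
\begin{center}
\begin{tabular}{lccc}
\hline\hline
Range\qquad\qquad&\quad Spectrum\quad&\quad$\gamma_L=\gamma_R$\quad&\quad$\nu_\theta$\\ \hline
$Ve^\phi\le\mu$&real&$0$&$0$\\
$\mu<Ve^\phi\le t$&not real&$0$&$0$\\
$Ve^\phi>t$&loops&$\ln(\rho_-/M)$&$-1$ inside\\
\hline\hline
\end{tabular}
\end{center}
At $\mu=0$ the spectrum is real up to $W=t$ \cite{Sarnak,Longhi,WYZ}. An arbitrarily weak modulation of the hopping therefore moves the threshold discontinuously from $t$ to $\mu$. For the potential $2V\cos(x+i\phi)$ with $0<V\le t$, the spectrum is real exactly when
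\begin{equation}
|\phi|\le\min\big\{|\ln(V/\mu)|,\ \ln(t/V)\big\}.
\end{equation}
At $V=\mu$, any nonzero $\phi$ breaks the symmetry.

The real regime comes from two operations that preserve $K$: Aubry duality, and any change of $(a,b)$ that preserves the product $ab$. For $V_\pm\le\mu$, write
\begin{equation}\label{eq:angles}
V_\pm=\mu\cos\chi_\pm,\qquad\beta=\tfrac12(\chi_++\chi_-),\qquad\xi=\tfrac12(\chi_+-\chi_-).
\end{equation}
Appendix~\ref{app:sim} uses these operations to reach the chain
\begin{equation}\label{eq:partner}
a'=t+\mu\cos(x-\beta),\qquad b'=t+\mu\cos(x+\beta),\qquad v'=2\mu\cos\xi\cos x.
\end{equation}
Its potential is real and $a'b'\ge0$, so it has a Hermitian partner. The same operations generate the Weyl-group symmetry of quantum curves studied in Ref.~\cite{KMN}. Related isospectral maps between Hermitian chains appear in Refs.~\cite{JK,BJK}.

The broken regime has a simple origin. In the dual chain, the two sites at $x=\pi\pm\omega/2$ have equal potential. The product of the hoppings between them is $(V_+-\mu)(V_--\mu)$. When it is negative, the isolated pair splits along the imaginary axis. This picture is not a proof, because the imaginary part might spread over infinitely many states and disappear in the infinite chain. Appendix~\ref{app:PT} excludes that possibility at all couplings in the theorem.

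\section{Asymmetric localization with nonreciprocal hopping}\label{sec:NR}

We now take $V_+=0$ and $V_-=W$, and let $M=\max(M_L,M_R)$. We have $\rho_+=\mu/2\le M$, and $W=\rho_-+\mu^2/(4\rho_-)$ for $W\ge\mu$. The spectrum is therefore localized exactly when
\begin{equation}\label{eq:Wc}
W>W_c=M+\frac{\mu_L\mu_R}{4M}.
\end{equation}
For $M_R\ge M_L$ this reproduces Eqs.~(7) and (8) of Ref.~\cite{TZLY}, once $\mu_L^2$ is replaced by $\mu_R^2$ under the square roots of their Eq.~(7). Those formulas do not apply when $M_L>M_R$.

Theorem~\ref{th:spec} gives the following phases. The cases with $M_R>M_L$ are mirror images.
\begin{center}
\begin{tabular}{lcc}
\hline\hline
Parameters&Spectrum&\quad$(\nu_k,\nu_\theta)$ inside\\ \hline
$W>W_c$&$u=\ln\rho_-$&$(0,-1)$\\
$W<W_c$, $M_L>M_R$, $\mu_L<t_L$\qquad&$u=\ln M_L$&$(1,0)$\\
$W<W_c$, $M_L>M_R$, $\mu_L\ge t_L$&$u\le\ln M_L$&no point gap\\
$W<W_c$, $M_L=M_R$&$K$&no point gap\\
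\hline\hline
\end{tabular}
\end{center}
The third row is the nonreciprocal critical phase, in which the dominant hopping has zeros. There $\ln M_L>\kappa$, so the spectrum has positive area. The loops seen on finite rings do not enclose a point gap of the infinite chain. A prototype is the sum of the two generators of the irrational rotation algebra, whose spectrum is a disc \cite{FJLX}.

For open boundaries we prove the following in Appendix~\ref{app:open}.

\begin{theorem}\label{th:open}
Fix $\theta$ and $\epsilon>0$. All but $o(N)$ eigenvalues of the open chain on sites $1,\dots,N$ satisfy $u(E)\le\Phi(0)+\epsilon$. Moreover:

(i) If $0<\mu_L\le t_L$, $0<\mu_R\le t_R$ and $W\le\sqrt{\mu_L\mu_R}$, then $K$ is real and the eigenvalue distribution converges to its equilibrium measure.

(ii) If $M_L>M_R$ and $W<W_c$, then for almost every $\theta$ the eigenvectors of these eigenvalues obey
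\begin{equation}
|\psi_j|\le C|\psi_1|e^{-(\gamma_s-3\epsilon)j},\qquad
\gamma_s=\min\Big\{\tfrac12\ln\frac{M_L}{M_R},\ \ln\frac{M_L}{\rho_-}\Big\}>0,
\end{equation}
with $C$ independent of $N$ and of the state.
\end{theorem}

\subsection{Case $t_R\ne t_L$}

For $\mu_L=\mu_R=\mu$, Eq.~(\ref{eq:Wc}) becomes $W_c=\max(t_L,t_R,\mu)$. If both $t_L$ and $t_R$ are at most $\mu$, then $M_L=M_R$ and both decay exponents vanish on $\Sigma$ for $W<W_c$. This is the insensitivity of the critical phase noted in Ref.~\cite{TZLY}. It requires both inequalities: for $t_R<\mu<t_L$ the spectrum forms loops and the open chain has a skin effect.

\subsection{Case $\mu_R\ne\mu_L$}

Let $t_L=t_R=t$, $\mu_L<\min(\mu_R,t)$ and $W<W_c$. For $\mu_R<t+\sqrt{t^2-\mu_L^2}$, the less modulated hopping dominates. The spectrum forms loops and the skin modes lie at the left edge. For larger $\mu_R$ the loops are filled and the skin modes lie at the right edge. The reversal point was found at $W=0$ in Ref.~\cite{CTY}. It stays fixed for all $W<W_c$.

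\section{Conclusion and discussion}\label{sec:end}

The LEs and the spectrum of the non-Hermitian extended Harper chain are governed by one compact set $K$ and four explicit numbers. For $0<\mu<t$, the model of Ref.~\cite{TZLY} loses its real spectrum at $Ve^\phi=\mu$, strictly before it localizes at $Ve^\phi=t$. Neither the LE on the spectrum nor the winding number detects this first transition.

Several questions remain. We have not decided reality in the critical regime $\mu>t$, nor proved $\PT$ breaking for $V_+<\mu<V_-\le t$ at Liouville frequencies. Localization is meant here in the sense of LEs, and we make no claim about completeness or multifractality of the eigenstates.

\appendix

\section{Computation of the Lyapunov exponent}\label{app:LE}

We use the following facts about analytic $2\times2$ cocycles over an irrational rotation. The determinant is allowed to vanish.
\begin{itemize}
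\item[(F1)] The top LE is continuous in the cocycle. As a function of $h$ it is convex and, if finite, piecewise affine (Ref.~\cite{AJS}, Theorems 1.3 and 1.5).
\item[(F2)] If the two LEs differ and the top one is affine near $h$, then the cocycle is dominated on that line and the slope is an integer (Ref.~\cite{AJS}, Theorem 1.2 and Sec.~1.2). The dominated splitting persists, and varies continuously, under small changes of the cocycle and the frequency.
\item[(F3)] For $\epsilon>0$ and large $n$, $\ln\|B_n(x-ih)\|\le n[\LE(E,h)+\epsilon]$ for all real $x$ \cite{Furman}. By (F1) and subadditivity this is uniform on compact sets of $(E,h)$. The analogous bound holds for products of $a$ or of $b$.
\end{itemize}
Domination provides a continuous column $U$, row $U'$ and nonvanishing scalar $\lambda$, with $U'U=1$ and
\begin{equation}\label{eq:dom}
B(x)U(x)=\lambda(x)U(x+\omega),\qquad U'(x+\omega)B(x)=\lambda(x)U'(x),\qquad\langle\ln|\lambda|\rangle=\LE.
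\end{equation}

\emph{Dependence on $h$.} The two LEs sum to $\ln[M_L(h)M_R(h)]$, so $\LE$ is at least half of this. Since $\LE\le|h|+C$, its slopes lie in $[-1,1]$. As $h\to\pm\infty$, the matrix $e^{-|h|\mp ix}B(x-ih)$ tends to a constant matrix $B^\pm$ with spectral radius $\rho_\pm$. By (F1), $\LE-|h|\to\ln\rho_\pm$. The slope bound then gives $\LE\ge\ln\rho_\pm\pm h$ for all $h$. Thus $\LE\ge\Phi$.

Where $\LE>\Phi$, the two LEs differ, so the slope is $0$ or $\pm1$ away from isolated points. A slope $\pm1$ would persist to $h=\pm\infty$ and force $\LE=\ln\rho_\pm\pm h\le\Phi$. Hence $\LE$ is locally constant there, and by convexity it equals $u(E):=\inf_h\LE(E,h)$. This proves $\LE=\max\{u,\Phi\}$.

Let $h_*$ minimize $\Phi$. Then $u(E)=\LE(E,h_*)$. So $u$ is continuous, $u\ge\kappa$, and $u=\ln|E|+o(1)$ at infinity. Put $K=\{u=\kappa\}$.

\emph{Dependence on $E$.} On the ring, replace $a\to e^{g+ik}a$, $b\to e^{-g-ik}b$ and $\theta\to\theta-ih$. With $X=e^{q(g+ik)}$ and $Y=e^{q(h+i\theta)}$,
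\begin{gather}
\det(E-H_q)=\operatorname{tr}B_q-X\prod_jt_j^L-X^{-1}\prod_jt_j^R,\label{eq:det}\\
\operatorname{tr}B_q=P_q(E)+C_+Y+C_-Y^{-1},\qquad|C_\pm|=|\operatorname{tr}(B^\pm)^q|\le2\rho_\pm^q.\label{eq:Chambers}
\end{gather}
The second line is a Chambers relation \cite{Chambers}. It holds because the trace has degree at most $q$ in $e^{\pm i\theta}$ and period $2\pi/q$. For the same reason the two products in Eq.~(\ref{eq:det}) are combinations of $Y^{-1},1,Y$.

If $u(E)>\kappa$, then $\LE(E,\cdot)$ is constant near $h_*$ and the cocycle is dominated there. By (F2), for the frequency $p/q$ we have $\operatorname{tr}B_q=[1+o(1)]\prod_j\lambda(x_j)$. The points $x_j$ are equally spaced, so $q^{-1}\ln|\operatorname{tr}B_q|\to u$ locally uniformly in $E$. At $h_*$ the last two terms of Eq.~(\ref{eq:Chambers}) are at most $2e^{q\kappa}$ each. Hence $q^{-1}\ln|P_q|\to u$ locally uniformly off $K$. The maximum principle on $\{u\le\kappa+\epsilon\}$ extends this to
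\begin{equation}\label{eq:limit}
\max\{q^{-1}\ln|P_q(E)|,\kappa\}\longrightarrow u(E)\qquad(E\in\mathbb C).
\end{equation}
In particular $u$ is harmonic off $K$. By the maximum principle, $K$ is nonempty and its complement has no bounded component. Thus $u-\kappa=G_K$, and the capacity is $e^\kappa$. This proves Theorem~\ref{th:LE}.

\section{Spectrum and winding numbers}\label{app:spec}

Define
\begin{equation}
F(g,h)=\max\{\ln M_L(h)+g,\ \ln M_R(h)-g,\ \ln\rho_++h,\ \ln\rho_--h\}.
\end{equation}
Then $F(0,0)=\ln\Lambda$ and $\inf_gF=\Phi(h)$. Each of the four terms has nonzero slope in $g$ or $h$, so $F$ is nowhere locally constant. By Jensen's formula, $\ln M_L(h)$ has a kink at $0$ exactly when $a$ has a real zero, and otherwise has slope $n_a$. So $F$ is affine near the origin exactly for simple parameters, and in that case $\ln\Lambda>\kappa$.

The operators $H$ at different $\theta$ represent one element of the irrational rotation algebra. This algebra is simple and has a faithful trace. Hence $\Sigma$ is independent of $\theta$, and $H-E$ is invertible as soon as it is bounded below.

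\emph{Energies outside $\Sigma$.} It suffices to show that $H\psi=E\psi$ has no nonzero bounded solution for any $\theta$. Indeed, shifting and compactness then give $\|\psi\|_\infty\le C\|(H-E)\psi\|_\infty$. Applying this to $e^{-\epsilon|i-j|}\psi_j$ with small $\epsilon$ gives $|\psi_i|\le C\sup_je^{-\epsilon|i-j|}|[(H-E)\psi]_j|$. This implies a lower bound on $\ell^2$.

Besides Eq.~(\ref{eq:B}), a solution satisfies $t_{j-1}^R\Psi_j=\operatorname{adj}B(x_j)\,\Psi_{j+1}$. There are two cases.

First suppose that $u(E)>\ln\Lambda$, or that the parameters are simple with $\Lambda=\rho_\pm$ and $u(E)<\ln\Lambda$. Then $\LE$ is affine near $h=0$ and exceeds $\ln M_{L,R}$, so Eq.~(\ref{eq:dom}) applies. The numbers $y_j=U'(x_j)\Psi_j$ and $z_j=\det[U(x_j),\Psi_j]$ satisfy
\begin{equation}
\lambda(x_j)y_j=t_j^Ly_{j+1},\qquad\lambda(x_j)z_{j+1}=t_{j-1}^Rz_j.
\end{equation}
Long products of $t^{L,R}/\lambda$ tend uniformly to zero by (F3). Boundedness forces $y=z=0$, and so $\Psi=0$.

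Next suppose that the parameters are simple with $\Lambda=M_L$ and $u(E)<\ln\Lambda$. Then $\LE(E,0)<\ln M_L$ and $a$ has no real zero. Long products of $B/t^L$ tend uniformly to zero, so again $\Psi=0$. For $\Lambda=M_R$, use $\operatorname{adj}B/t^R$.

\emph{Energies in $\Sigma$.} Let $E\notin\Sigma$. The deformed operator $H-E$ is bounded below, uniformly for small $g,h$ and all $\theta,k$. The same is true at frequency $p/q$ for large $q$. To see this, use a quadratic partition of unity at length $l$. It costs $O(1/l)$ in commutators and $O(l|\alpha-p/q|)$ in changing the frequency.

So the determinant (\ref{eq:det}) has no zeros for small $g,h$. The Ronkin function $R_q(g,h)$, defined as the average of $q^{-1}\ln|\det(E-H_q)|$ over $\theta$ and $k$, is then affine with gradient $(\nu_k,\nu_\theta)$. (See Ref.~\cite{WSW} for the use of Ronkin functions in periodic non-Hermitian lattices.)

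For polynomials of bounded degree, the Mahler measure and the largest coefficient agree up to a constant factor. We apply this to Eq.~(\ref{eq:det}), and to its two products, whose Mahler measures are $M_{L,R}(h)^q$. The result is
\begin{equation}
R_q=\max\{q^{-1}\ln|P_q|,\ q^{-1}\ln|C_\pm|\pm h,\ \ln M_L(h)+g,\ \ln M_R(h)-g\}+O(1/q).
\end{equation}
If the eigenvalues of $B^\pm$ have different moduli, then $|C_\pm|^{1/q}\to\rho_\pm$. Otherwise $\rho_\pm^2=|a_{\pm1}b_{\pm1}|$, and $\ln\rho_\pm\pm h$ is at most the mean of the last two entries. In both cases Eq.~(\ref{eq:limit}) gives $R_q\to\max\{u(E),F\}$.

This limit must be affine near the origin. That is impossible if $u(E)=\ln\Lambda$, since $F$ is not locally constant. If $u(E)<\ln\Lambda$, it requires simple parameters. Finally, the integer gradients of $R_q$ converge to the gradient of the limit. This proves Theorem~\ref{th:spec}.

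\section{Isospectral transformations}\label{app:sim}

By Eq.~(\ref{eq:limit}), a transformation that preserves $P_q$ and $\kappa$ preserves $u$ and $K$. We use two such transformations.

(T1) Replace $(a,b)$ by another pair of the same form with the same product. Both $\operatorname{tr}B_q$ and $\Phi$ depend only on $ab$ and $v$.

(T2) Replace $(a,b,v)$ by its dual,
\begin{equation}
\hat a=a_{-1}e^{ix}+v_{-1}+b_{-1}e^{-ix},\quad\hat b=a_1e^{ix}+v_1+b_1e^{-ix},\quad\hat v=a_0e^{ix}+b_0e^{-ix}.
\end{equation}
The substitution $\psi_j=\sum_l\hat\psi_le^{i\omega lj}$ maps the ring with phase and flux $(\theta,k)$ to the dual ring with $(k,-\theta)$. Since $P_q$ is the average of Eq.~(\ref{eq:det}) over $\theta$ and $k$, it is preserved. Jensen's formula gives $M_L(h)=\max\{|a_1|e^h,r_a,|a_{-1}|e^{-h}\}$, where $r_a$ is the largest modulus of a root of $\lambda^2+a_0\lambda+a_1a_{-1}$. Using this formula for $a,b,\hat a,\hat b$ gives $\hat F(g,h)=F(h,-g)$. Hence $\kappa=\inf F$ is preserved.

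Suppose that $ab\ge0$ and $v$ is real on the real axis. By the Fej\'er-Riesz theorem, $ab=|c|^2$ for a trigonometric polynomial $c$ of degree at most one. By (T1) we may pass to the Hermitian chain $(c,\bar c,v)$. It has $M_L=M_R$ and $\rho_+=\rho_-$, so its spectrum is $\{u\le\ln\Lambda\}$. This set is real and has no interior, so it equals $K$.

Now take the family (\ref{eq:family}) with $\mu>0$. By (T1) we can assume $a=t_L'+\mu\cos x$ and $b=t_R'+\mu\cos x$, where $t'_{L,R}=\mu t_{L,R}/\mu_{L,R}$. The dual is
\begin{equation}\label{eq:dual}
\hat a=V_-+\mu\cos x,\qquad\hat b=V_++\mu\cos x,\qquad\hat v=t_L'e^{ix}+t_R'e^{-ix}.
\end{equation}
If $V_\pm\ge\mu$ and $t_L'=t_R'$, then $\hat a\hat b\ge0$ and $\hat v$ is real, so $K$ is real.

If $V_\pm\le\mu$, use Eq.~(\ref{eq:angles}) and $\cos x+\cos\chi=2\cos\frac{x+\chi}2\cos\frac{x-\chi}2$. Regrouping the four factors gives
\begin{equation}
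\hat a\hat b=\mu[\cos\xi+\cos(x+\beta)]\cdot\mu[\cos\xi+\cos(x-\beta)].
\end{equation}
Take these two factors as the new $\hat a$ and $\hat b$, and undo the duality. The result is Eq.~(\ref{eq:partner}), with $t_L'$ in $a'$ and $t_R'$ in $b'$. If $\mu_{L,R}\le t_{L,R}$, then $a'b'\ge0$, so $K$ is again the spectrum of a Hermitian chain.

Since $\Sigma=K$ for $V_-\le t$, this proves the real part of Theorem~\ref{th:PT}. For $V_->t$, the set $\Sigma$ is the boundary of a nonempty bounded open set and cannot be real. Only the case $V_+<\mu<V_-\le t$ remains.

\section{Proof that the spectrum is not real}\label{app:PT}

Let $V_+<\mu<V_-\le t$ and let $\alpha$ be Diophantine. Suppose, for a contradiction, that $K\subset\R$.

Let $J$ be the dual chain (\ref{eq:dual}), rescaled by (T1) so that both hoppings have geometric mean $r=\sqrt{\rho_+\rho_-}$. Since $\rho_+=\mu/2<M$ and $\rho_-\le M$, we have $\ln r<\kappa=\ln M$. For $J$, both numbers $\rho_\pm$ are replaced by $M$, and $\Phi(h)=\kappa+|h|$. By Theorems~\ref{th:LE} and \ref{th:spec}, $J$ has spectrum $K$, and $\LE(E,h)=\kappa+|h|$ for $E\in K$. In this appendix $B_n$ refers to $J$, and $\epsilon=(\kappa-\ln r)/20$.

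\subsection{Growth of the transfer matrix}

We first show that there are $C,\sigma>0$ such that
\begin{equation}\label{eq:growth}
\varphi_n(x):=\ln\|B_n(x)\|\le n\kappa+Cn^{1-\sigma}\qquad(x\in\R,\ E\in K).
\end{equation}
Bounds of this type go back to Ref.~\cite{GS}. Because our cocycle is singular, we give a proof, adapting the complex-line argument of Ref.~\cite{AJS}. All constants are uniform in $E\in K$. Put $\ell_n(h)=\langle\varphi_n(x-ih)\rangle\ge n(\kappa+|h|)$.

We use Cartan's estimate \cite{Levin} in the following form. If $f$ is holomorphic on $|z|\le2eR$ and $|f(0)|=1$, then $\ln|f|\ge-C_0\ln\max|f|$ on $|z|\le R$, outside discs of total radius $R/8$. Here $C_0\ge1$ is an absolute constant.

Set $\epsilon'=\epsilon/(2C_0)$. By (F3), in a fixed strip around $\R$ and for large $m$,
\begin{equation}\label{eq:upper}
\varphi_m\le m(\kappa+\epsilon'),\qquad\ln|\det B_m|\le2m(\ln r+\epsilon).
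\end{equation}
The discrepancy of $n$ consecutive orbit points is $O(n^{-\sigma_0})$ for some $0<\sigma_0<1$ \cite{KN}. Put $N=\lfloor\sqrt m\rfloor$ and $d=m^{-\sigma_0/3}$. For large $m$, any $N$ consecutive orbit points are $d$-dense.

\emph{A good line.} Let $m'\in\{m,2m\}$. Choose a real $z_*$ and an entry $f$ of $B_{m'+N}$ with $|f(z_*)|\ge\frac12e^{(m'+N)\kappa}$. Cartan's estimate gives $\ln|f|\ge m'(\kappa-\epsilon/2)-O(N)$ on $|z-z_*|\le2d$, outside discs of total radius $d/4$.

Suppose that $\varphi_{m'}(z)<m'(\kappa-\epsilon)$ at a point with $|\operatorname{Im}z|\le d$. Then $\varphi_{m'+N}(z-j\omega)\le m'(\kappa-\epsilon)+O(N)$ for $0\le j<N$. One of these points lies within $2d$ of $z_*$, and hence in an exceptional disc. The heights of such points $z$ thus have measure at most $d/2$ for each $m'$. So there is an $h$, with $|h|\le d$, such that
\begin{equation}\label{eq:line}
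\varphi_m\ge m(\kappa-\epsilon),\qquad\varphi_{2m}\ge2m(\kappa-\epsilon)\qquad\text{on the whole line }\operatorname{Im}z=-h.
\end{equation}

\emph{Invariant cones.} Put $\zeta=e^{-5m\epsilon}$. On this line, Eqs.~(\ref{eq:upper}) and (\ref{eq:line}) show that the ratio of the singular values of $B_m$ is at most $\zeta^2$. They also give $\|B_{2m}(z)\|\ge4\zeta\|B_m(z+m\omega)\|\|B_m(z)\|$. Let $e(z)$ be the top right singular vector of $B_m(z)$, and let $\mathcal C_\zeta(z)=\{y\ne0:|e(z)^\dagger y|\ge\zeta\|y\|\}$. Lemma 3.1 of Ref.~\cite{AJS} states that, under these two conditions, $B_m(z)$ maps $\mathcal C_\zeta(z)$ into $\mathcal C_{2\zeta}(z+m\omega)$.

Put $l=m^2$ and $T=B_l(z)$. The functional $g(y)=e(z+l\omega)^\dagger Ty$ satisfies $|g(y)|\ge2\zeta\|Ty\|>0$ on $\mathcal C_\zeta(z)$. This cone contains an orthonormal basis, so $\|g\|\ge\zeta\|T\|$. The kernel of $g$ misses the cone, so it lies at distance at least $\zeta$ from every unit vector of $\mathcal C_{2\zeta}(z)$. Therefore $\|Ty\|\ge\zeta^2\|T\|\|y\|$ on $\mathcal C_{2\zeta}(z)$.

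Iterating this inequality and averaging over the line gives $\ell_l(h)\le l(\kappa+|h|)+10m\epsilon$. The slopes of $\ell_l$ lie in $[-l,l]$. Hence $\ell_l(h')\le l(\kappa+Cd)$ for all $|h'|\le d$.

\emph{A uniform bound.} Let $\bar\varphi(x)$ be the average of $\varphi_l$ over the disc of radius $d$ centred at $x\in\R$. Subharmonicity gives $\varphi_l\le\bar\varphi$, and the mean of $\bar\varphi$ is at most $l(\kappa+Cd)$. Its total variation is at most $Cl/d$, because $\langle|\varphi_l(x-ih')|\rangle\le Cl$. Subadditivity and Koksma's inequality \cite{KN} now give
\begin{equation}
\varphi_n(x)\le\frac1l\sum_{j=0}^{n-l}\bar\varphi(x+j\omega)+Cl\le n\big(\kappa+Cd+Cn^{-\sigma_0}/d\big)+Cl.
\end{equation}
Taking $m=\lfloor n^{1/4}\rfloor$ proves Eq.~(\ref{eq:growth}).

\subsection{Factorization at the symmetric phase}

Reflection sectors and their traces were used by Thouless to compute Hermitian bandwidths \cite{Thouless}. Here one of these traces is imaginary.

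Choose the phase so that $x_j=\pi+(j-\frac12)\omega$, and let $w_j=J_{j,j+1}J_{j+1,j}$. The numbers $J_{jj}$ and $w_j$ are real and invariant under reflection about the bond $(0,1)$. On that bond,
\begin{equation}
w_0=(V_+-\mu)(V_--\mu)=-s^2,\qquad s>0.
\end{equation}
Let $Q_n$ and $\tilde Q_n$ be the determinants of $E-J$ restricted to $[1,n]$ and $[2,n]$. They are real monic polynomials. The determinant on $[1-n,n]$ is
\begin{equation}
Q_n^2+s^2\tilde Q_n^2=D_n^+D_n^-,\qquad D_n^\pm=Q_n\mp is\tilde Q_n.
\end{equation}
The zeros $z_1,\dots,z_n$ of $D_n^+$ satisfy $|z_j|\le\|J\|$, and those of $D_n^-$ are their conjugates.

We claim that, uniformly for $E$ in a bounded set,
\begin{equation}\label{eq:lower}
|D_n^+(E)|\ge e^{n[\kappa-o(1)]}\qquad\text{if}\quad\min_j|E-z_j|\ge n^{-4}.
\end{equation}
Put $p_n=n^{-1}\ln|D_n^+|$. The polynomials $Q_n$ and $\tilde Q_n$ are entries of transfer matrices. So Eq.~(\ref{eq:growth}) and the maximum principle give $p_n\le u+\delta_n$ on $\mathbb C$, with $\delta_n=Cn^{-\sigma}$.

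The nonnegative function $u+\delta_n-p_n$ is superharmonic outside a real segment containing $K$, and equals $\delta_n$ at infinity. Its harmonic-measure averages over the ellipses confocal with the segment are therefore at most $\delta_n$. Integrating over these ellipses gives $\|p_n-u\|_{L^1}\le C\delta_n$ on bounded sets.

Let a superscript $(\delta)$ denote the average over a disc of radius $\delta$, and put $\delta=n^{-\sigma/4}$. Then $p_n^{(\delta)}-u^{(\delta)}$ and $p_n^{(\sqrt\delta)}-u^{(\sqrt\delta)}$ tend uniformly to zero. Since $u$ is continuous, both averages of $p_n$ equal $u+o(1)$.

Every zero contributes a nonnegative amount to $n[p_n^{(\sqrt\delta)}(E)-p_n^{(\delta)}(E)]$. A zero within distance $\delta$ of $E$ contributes at least $\frac12\ln(1/\delta)-\frac12$. So there are only $o(n/\ln n)$ such zeros. Only these zeros contribute to $n[p_n^{(\delta)}(E)-p_n(E)]$, and under the condition in Eq.~(\ref{eq:lower}) each contributes at most $4\ln n$. Hence $p_n(E)\ge u(E)-o(1)$, which proves the claim.

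\subsection{The sum rule}

Let $f_n=D_n^-/D_n^+$. For $0<\eta\le1$, direct integration gives
\begin{equation}\label{eq:In}
I_n(\eta):=\frac1{2\pi}\int_\R\ln|f_n(x+i\eta)|\,dx=\sum_j\operatorname{sgn}(\operatorname{Im}z_j)\min(|\operatorname{Im}z_j|,\eta)\le n\eta.
\end{equation}
The polynomials $D_n^\pm$ obey the same three-term recurrence, and their Wronskian gives
\begin{equation}\label{eq:ratio}
\frac{f_n}{f_{n-1}}=1+\frac{2is\,w_1\cdots w_{n-1}}{D_n^+D_{n-1}^-}.
\end{equation}
We estimate $\ln|f_n/f_{n-1}|$ on three parts of the line $\operatorname{Im}E=\eta$, with $R$ a large constant.
\begin{itemize}
\item For $|E|\ge R$, the last term of Eq.~(\ref{eq:ratio}) is $O(2^{-n}|E|^{-2})$.
\item For $|E|\le R$ away from the exceptional discs of Eq.~(\ref{eq:lower}), it is $O(e^{-cn})$. This follows from $|w_1\cdots w_{n-1}|\le Ce^{2n(\ln r+\epsilon)}$.
\item The remaining set has length $O(n^{-3})$. There $\ln|f_n/f_{n-1}|$ is a sum of $O(n)$ terms $\pm\ln|E-z|$, so its absolute integral is $O(n^{-2}\ln n)$.
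\end{itemize}
These bounds are summable in $n$, uniformly in $\eta$. Thus $\ln|f_n|$ converges in $L^1$ on each line, and $I_n\to I$ uniformly. By Eq.~(\ref{eq:In}),
\begin{equation}\label{eq:Izero}
\limsup_{\eta\downarrow0}I(\eta)\le0.
\end{equation}

We now compute $I$ in a second way. Let $G^{(n)}$ be the resolvent of $J$ restricted to $[1-n,n]$. Cramer's rule gives $G^{(n)}_{11}=Q_n\tilde Q_n/(D_n^+D_n^-)$ and $J_{01}G^{(n)}_{10}=-s^2\tilde Q_n^2/(D_n^+D_n^-)$. Hence
\begin{equation}\label{eq:fG}
f_n^{\pm1}=1+2J_{01}G^{(n)}_{10}\pm2isG^{(n)}_{11}.
\end{equation}
It also gives
\begin{equation}
|G^{(n)}_{1,n}|+|G^{(n)}_{1,1-n}|\le Ce^{n(\ln r+\epsilon)}/\min_\pm|D_n^\pm|.
\end{equation}
By Eq.~(\ref{eq:lower}) and the Borel-Cantelli lemma, the right side tends to zero for almost every $E$.

For $\operatorname{Im}E>0$ the full resolvent $G=(E-J)^{-1}$ exists, since we assumed $K\subset\R$. The resolvent identity then gives $G^{(n)}_{1j}\to G_{1j}$ for $j=0,1$ and almost every such $E$. By Eq.~(\ref{eq:fG}), $f_n$ and $1/f_n$ converge almost everywhere to holomorphic functions whose product is $1$.

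The limit $f$ of $f_n$ therefore has no zeros in the upper half-plane, and $\ln f=2is/E+O(E^{-2})$ at infinity. Closing the contour upward, for almost every $\eta$ we get
\begin{equation}
I(\eta)=\frac1{2\pi}\int_\R\operatorname{Re}\frac{2is}{x+i\eta}\,dx=s>0.
\end{equation}
This contradicts Eq.~(\ref{eq:Izero}). Hence $\Sigma=K$ is not real, and Theorem~\ref{th:PT} is proved.

\section{The open chain}\label{app:open}

Let $Q_N(E)$ now be the characteristic polynomial of $H$ on $[1,N]$. It is the upper left entry of $B_N(x_1)$. Let $p$ be the logarithmic potential of any weak limit of the eigenvalue distributions. By (F3), $p\le\max\{u,\Phi(0)\}$.

The set $\Omega=\{u>\Phi(0)\}\cup\{\infty\}$ is connected, by the maximum principle. On $\Omega$ the function $p-u$ is subharmonic and nonpositive, and it vanishes at infinity. So $p=u$ on $\Omega$, and the limit has no mass there. This proves the first statement of Theorem~\ref{th:open}.

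In case (i), $\Phi(0)=\kappa$ by Eq.~(\ref{eq:kappa}), and $K\subset\R$ by Appendix~\ref{app:sim}. Hence $p=u$ almost everywhere, and the limit is the equilibrium measure of $K$.

In case (ii), an eigenvector satisfies $\psi_{j+1}=\psi_1Q_j(E)/(t_1^L\cdots t_j^L)$. By (F3), $|Q_j|\le Ce^{j[\Phi(0)+2\epsilon]}$. By Birkhoff's theorem, $|t_1^L\cdots t_j^L|\ge ce^{j(\ln M_L-\epsilon)}$ for almost every $\theta$. Since $\ln M_L-\Phi(0)=\gamma_s$, the bound follows.

\end{document}
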